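\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\newcommand{\Mr}{M^{\mathrm{reg}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
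\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Positive flag curvature and large isometry group]{Reversible Finsler metrics with positive flag curvature and large isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A Riemannian manifold with positive sectional curvature and a large isometry group resembles a rank one symmetric space. The main results of this type for non-abelian groups are due to Wilking \cite{W2}. He showed that a compact simply connected positively curved manifold $M^n$ is tangentially homotopy equivalent to a rank one symmetric space if it has cohomogeneity $c\ge1$ and $n\ge18(c+1)^2$, or if it is inhomogeneous and its isometry group has dimension at least $2n-6$. For Finsler metrics with positive flag curvature, the homogeneous case was studied in \cite{XDHH,XD,XZ}, where the reversible ones are classified up to five candidates. As far as we know, there is no published result of this kind in positive cohomogeneity, not even for $c=1$. The difficulty is that the two main Riemannian tools are missing. Flag curvature alone does not yield Toponogov's theorem, whose Finsler versions need further assumptions \cite{KOT}, and thus one cannot use Alexandrov geometry on the orbit space. Furthermore, the second variation formula has boundary terms which need not vanish on a totally geodesic submanifold, and this obstructs the usual proofs of Frankel's theorem and the connectedness lemma, see \cite[Section 4.1]{DX} and \cite{BFIMZ}. In this paper we show that Wilking's theorems nevertheless have analogues for all reversible metrics.

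\begin{main}\label{A}
Let $M^n$ be a compact simply connected manifold with a reversible Finsler metric of positive flag curvature, and let $G$ be a compact connected Lie group acting effectively and isometrically on $M$ with cohomogeneity $c$. Then $M$ is homotopy equivalent to $\Sph^n$, $\CP^{n/2}$ or $\HP^{n/4}$, provided one of the following holds:
\begin{itemize}
\item[(a)] $n\ge 15000\,(c+1)^2$;
\item[(b)] $\rk G>86\,(c+1)$;
\item[(c)] $\dim G>42\,n$.
\end{itemize}
\end{main}

Here the cohomogeneity is the dimension of $M/G$, and reversible means that $F(-v)=F(v)$. No assumption is made on the Cartan tensor or any other non-Riemannian quantity. The bounds have the same order of growth as Wilking's. Our constants are much larger, and we do not show that the homotopy equivalence is tangential.

Theorem \ref{A} will be reduced to the following statement about classical groups, which corresponds to Wilking's chain theorem. We denote by $G_d$ one of $\SO(d)$, $\SU(d)$ or $\Sp(d)$.

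\begin{main}\label{B}
Let $M^n$ be a compact simply connected manifold with a reversible Finsler metric of positive flag curvature. Suppose that $G_d$ acts isometrically and nontrivially on $M$, and that a principal isotropy group contains a block $G_{d-m}$ with $d>7m$. Then $M$ is homotopy equivalent to $\Sph^n$, $\CP^{n/2}$ or $\HP^{n/4}$.
\end{main}

\bigskip

In place of distance functions we use the lengths of Killing fields. At a critical point of $F(X)$, the Hessian is governed by the flag curvature with pole $X$. If an isometry takes $X$ to $-X$, then by reversibility it preserves the inner product with reference vector $X$, and this forces the unwanted terms to vanish. In the homogeneous case this use of reversibility, combined with fixed point sets as in \cite{WZ}, is the method by which commuting vectors with zero curvature are found in \cite{XD,XZ}. In Section 2 we apply it at a maximum of $F(X)$ in order to find a large block in the principal isotropy group.

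The main new step is in Section 3, where we prove a substitute for Wilking's soul orbit theorem. We consider the least energy of a covector with prescribed momentum, which is the amended potential of mechanics \cite{Sm}, and show that all of its critical orbits are strict local minima. In Section 4 we combine this with a connectedness lemma for involutions. The general plan of comparing $M$ with the classifying space of a group of rank at most one is taken from \cite{W2}.

\section{Preliminaries}

Throughout, $M$ is compact and connected, and $F$ is a smooth, strongly convex, reversible Finsler metric with positive flag curvature. For a tangent vector $u\ne0$, let $g_u$ be the Hessian of $\frac12F^2$ at $u$, let $\nabla^u$ be the Chern connection with reference vector $u$, and let $R_u$ be the Jacobi operator, see \cite{BCS,Sh}. Thus $g_u(R_uv,v)>0$ if $u$ and $v$ are linearly independent. By reversibility, $g_{-u}=g_u$ and $\nabla^{-u}=\nabla^u$.

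If $G$ acts isometrically, we identify an element of $\fg$ with its Killing field. We also fix an auxiliary $G$-invariant Riemannian metric, which is used for slices and for the exponential map. The following standard facts will be used without further comment, see \cite{Br} and \cite[Section 1]{XZ}.
\begin{itemize}
\item Each component of the fixed point set of a group of isometries is totally geodesic, and hence has positive flag curvature.
\item A principal isotropy group $H$ acts trivially on its slice, and every isotropy group contains a conjugate of $H$.
\item Every slice representation has the same cohomogeneity and the same principal isotropy group as the action.
\end{itemize}

Let $X$ be a Killing field and $f=\frac12F(X)^2$. On the set where $X\ne0$ we have the Riemannian metric $\ml\cdot,\cdot\mr=g_X$, with Levi-Civita connection $\nabla$. The field $X$ is Killing for this metric, and $|X|=F(X)$. An isometry $\sigma$ of $F$ with $\sigma_*X=\pm X$ preserves $f$ and $g_X$, and therefore
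\begin{equation}\label{sym}
\sigma_*(\nabla_vX)=\pm\nabla_{\sigma_*v}X .
\end{equation}

\begin{prop}\label{hess}
Let $x$ be a critical point of $f$ with $X(x)\neq0$, let $c$ be a curve with $c(0)=x$ and $c'(0)=v$, and let $Z$ be a Killing field of $F$. Then the second derivative of $t\mapsto\frac12F\big((X+tZ)(c(t))\big)^2$ at $t=0$ equals
$$
|\nabla_vX|^2-\ml R_Xv,v\mr+4\ml\nabla_vX,Z\mr+2\ml[Z,X],v\mr+|Z|^2 .
$$
In particular, it is negative if $v\notin\R X(x)$, $Z(x)=-2\nabla_vX$ and $\ml[Z,X],v\mr=0$.
\end{prop}

\begin{proof}
The second derivative is $\Hess f(v,v)+2v\ml X,Z\mr+|Z|^2$.

Since $x$ is critical, the integral curve of $X$ through $x$ is a geodesic of $g_X$. The Lagrangians $\frac12F(w)^2$ and $\frac12g_X(w,w)$ agree to second order along the graph of $X$. Hence this curve is also a geodesic of $F$, with the same Jacobi equation. In a frame along the curve, a Jacobi equation has the form $J''+2NJ'+(N'+N^2+R)J=0$, where $N$ is the connection matrix, and so it determines $R$. Thus both metrics have the same Jacobi operator $R_X$, and the Riemannian formula for Killing fields gives $\Hess f(v,v)=|\nabla_vX|^2-\ml R_Xv,v\mr$.

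The one-form $\xi=\ml X,\cdot\mr$ is the Legendre transform of $X$. The flow of $Z$ commutes with the Legendre transform, whose derivative at $X$ is $g_X$. Hence $\mathcal L_Z\xi=\ml[Z,X],\cdot\mr$. Since $d\xi(Z,v)=-2\ml\nabla_vX,Z\mr$, Cartan's formula gives $v\ml X,Z\mr=2\ml\nabla_vX,Z\mr+\ml[Z,X],v\mr$. This proves the formula. In the special case its value is $-3|\nabla_vX|^2-\ml R_Xv,v\mr$.
\end{proof}

The first step in the next proof is the theorem of Berger and Sugahara. Its validity for Finsler metrics was noted in \cite[Section 1]{XZ}.

\begin{prop}\label{rank}
If $G$ acts isometrically with cohomogeneity $c$ and principal isotropy group $H$, then $\rk G-\rk H\le c+1$.
\end{prop}

\begin{proof}
We first show that a maximal torus $T$ has an orbit of dimension at most one. Otherwise, let $T_0$ be the identity component of an isotropy group of $T$ of maximal dimension, and let $M'$ be a component of $\Fix(T_0)$. On $M'$ we then have two commuting Killing fields $X_0,Z_0$ which are linearly independent at every point.

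If $\dim M'$ is even, put $X=X_0$ and let $x\in M'$ minimize $F(X)$. The skew form $\ml\nabla_vX,w\mr$ has a kernel on the odd dimensional space $X^\perp$, and $\ml\nabla_vX,X\mr=df(v)=0$. So $\nabla_vX=0$ for some nonzero $v\perp X$. If $\dim M'$ is odd, let $(x,s)$ minimize $F((X_0+sZ_0)(x))$ and put $X=X_0+sZ_0$. Then $X\perp Z_0$ at $x$, and the same argument on $\{X,Z_0\}^\perp$ gives a nonzero $v\perp X$ with $\nabla_vX\in\R Z_0(x)$. In both cases Proposition \ref{hess} contradicts minimality, with $Z=0$ in the first case and $Z$ a multiple of $Z_0$ in the second.

Thus some isotropy group has corank at most one. Considering its slice representation, it remains to show that the principal isotropy group of a representation of cohomogeneity $c$ has corank at most $c$. This is clear for $c=0$. If $c>0$, choose $v\ne0$ in a real weight space. Its isotropy group has corank at most one, and its slice representation is the sum of $\R v$ and a representation of cohomogeneity $c-1$. The claim follows by induction.
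\end{proof}

For the fixed point set of an involution, the boundary terms in the second variation vanish, and Wilking's proof of the connectedness lemma \cite[Theorem 2.1]{W1} applies.

\begin{prop}\label{conn}
Let $\iota$ be an isometric involution of $M^n$ and $N$ a component of $\Fix(\iota)$ of codimension $k\le n/2$. Then $N\subset M$ is $(n-2k+1)$-connected. If $M$ is simply connected and $n\ge3k$, then multiplication with the Poincar\'e dual $e\in H^k(M,\Z)$ of $N$ is an isomorphism $H^i(M,\Z)\to H^{i+k}(M,\Z)$ for $k\le i\le n-2k$.
\end{prop}

\begin{proof}
Consider the energy on the space $\Omega$ of paths with both endpoints in $N$. Morse theory applies to it by means of broken geodesics, on which the energy is $C^1$, and smooth near the nonconstant critical points, see \cite{Sh,Ra}. A nonconstant critical point is a geodesic $\gamma$ such that $g_u(u,\cdot)$ vanishes on $TN$ for $u=\gamma'(0)$ and $u=\gamma'(1)$. These covectors are reversed by $\iota$. Since the Legendre transform is equivariant and odd, $\iota_*u=-u$.

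If an endpoint moves along a curve $c$ in $N$, the boundary term in the second variation is $\pm g_u(u,a)$ with $a=\nabla^u_{c'}c'$. Now $\iota_*a=\nabla^{-u}_{c'}c'=a$. So $a$ is tangent to $N$ and the boundary term vanishes. The parallel fields along $\gamma$ which are tangent to $N$ at both ends are orthogonal to $\gamma'$, and form a space of dimension at least $2(n-k)-(n-1)$. The second variation is negative definite on this space. Hence the pair $(\Omega,N)$ is $(n-2k)$-connected, and $\pi_i(\Omega,N)=\pi_{i+1}(M,N)$ gives the first claim.

In the second claim $N$ is simply connected and hence orientable. As in \cite[Lemma 2.2]{W1}, multiplication with $e$ is the composition
$$H^i(M)\to H^i(N)\cong H_{n-k-i}(N)\to H_{n-k-i}(M)\cong H^{i+k}(M),$$
and both arrows are isomorphisms in the given range.
\end{proof}

\section{Reduction to classical groups}

In this section we deduce Theorem \ref{A} from Theorem \ref{B}. We assume that $M$ is not homotopy equivalent to a sphere or a complex or quaternionic projective space, and show that (a), (b) and (c) all fail.

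After passing to a finite cover, $G$ is the product of a torus $Z(G)^0$ and simply connected simple factors. Let $p$ be a principal point, $H=G_p$, and let $T_H\subset T$ be maximal tori of $H$ and $G$. Using a biinvariant inner product, we regard the set of roots $\Delta$ as a subset of $\ft$. Let $\fb$ be the orthogonal complement of $\ft_H$ in $\ft$ and $q=\dim\fb$. Then $q\le c+1$ by Proposition \ref{rank}, and $\dim Z(G)\le q$ since $\fh$ contains no nonzero ideal of $\fg$.

Let $\fg_\alpha$ be the real root plane of $\pm\alpha$. We call $\alpha$ \emph{bad} if $\fg_\alpha\not\subset\fh$, and \emph{good} otherwise. A root which is the sum of two good roots is good. Thus in a simple factor $S$, the maximal torus and the good root planes span a subalgebra, which is proper since $S\not\subset H$. The maximal torus of $S$ acts almost effectively on the corresponding homogeneous space, and hence $S$ has at least $2\rk S$ bad roots.

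For a classical factor $S=\SU(d)$, $\Sp(d)$ or $\Spin(d)$ we use the usual coordinates $e_1,\dots,e_r$, where $r=d$ in the first two cases and $r=\lfloor d/2\rfloor$ in the third. The roots of the form $\pm e_i\pm e_j$, $i\neq j$, will be called the roots on the pair $\{i,j\}$. Suppose that $J$ is a set of at least two coordinates and that all roots on pairs in $J$ are good. Then they generate a block in $S\cap H$, and $S\cap H$ is a principal isotropy group of $S$. A block in $\Spin(d)$ contains the kernel of the map to $\SO(d)$, so the action descends in that case. Theorem \ref{B} therefore implies
\begin{equation}\label{small}
d\le7(r-|J|)\ \text{ for }\SU(d),\ \Sp(d),\qquad d\le14(r-|J|)+7\ \text{ for }\Spin(d).
\end{equation}

\subsection{The dimension of $G$}
Let $b$ be the number of bad roots. We claim that
\begin{equation}\label{count}
\dim G/H\ge q+b/2 .
\end{equation}
To see this, decompose $(\fg/\fh)\otimes\C$ into weight spaces of $T_H$. The zero weight space has dimension $q$ plus the number of roots vanishing on $\ft_H$. If $j$ roots restrict to a weight $\lambda\ne0$, then $\lambda$ has multiplicity at least $j-1$, since root spaces of $\fh$ are one dimensional. For $j\ge2$ this is at least $j/2$. For $j=1$ the multiplicity is one if the root is bad. This proves \eqref{count}.

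Next we show that a simple factor $S$ with $b_S$ bad roots satisfies $\dim S\le21\,b_S$. If $\rk S\le8$, this follows from $\dim S\le31\rk S$. Otherwise $S$ is classical. Call two coordinates equivalent if they are equal or if all roots on this pair are good. This is an equivalence relation. Let $J$ be a largest class and $t=\max\{1,r-|J|\}$. Each coordinate is inequivalent to at least $r-|J|$ others, and each unordered inequivalent pair carries at least two bad roots. Together with $b_S\ge2\rk S$ this gives $b_S\ge rt$.

If $|J|=1$, then $\dim S\le3r^2\le21rt$. If $|J|\ge2$, then \eqref{small} gives $\dim S\le3rd\le21rt$ for $\SU(d)$ and $\Sp(d)$, and $\dim S\le rd\le21rt$ for $\Spin(d)$. Altogether, $\dim G\le q+21b\le42\,n$. Thus (c) fails.

\subsection{The rank of $G$}
In each classical factor which has a bad root on some pair, choose a maximal family of bad roots on disjoint pairs. In such a factor the \emph{support} of a root is the set of coordinates occurring in it. In every other simple factor choose one bad root, and let the support of each of its roots be a single element, namely the factor itself. We obtain bad roots $\alpha_1,\dots,\alpha_a$ with pairwise disjoint supports. Every root meets at most two of these supports.

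\begin{prop}\label{few}
We have $a\le5(c+1)$.
\end{prop}

Before proving this, let us see that it implies that (a) and (b) fail. Suppose that $a_S\geq1$ of the roots $\alpha_i$ belong to the factor $S$. For a factor of the first kind, apply \eqref{small} to the set $J$ of unused coordinates. Either $r\le2a_S+1$, or $|J|\ge2$ and $\rk S\le14a_S+3$. A factor of the second kind is exceptional or satisfies \eqref{small} with $|J|=r$, and so has rank at most $8$. In all cases $\rk S\le17a_S$, and hence
$$\rk G\le q+17a\le86(c+1).$$
A simple group of rank $s$ has dimension at most $s\cdot\max\{31,2s+1\}$. With $\rho=86(c+1)$ we conclude that $n\le c+\dim G\le c+\rho(2\rho+1)<15000(c+1)^2$.

For the proof of Proposition \ref{few} we first put the roots in general position.

\begin{lem}\label{generic}
There is a set $I\subset\{1,\dots,a\}$ with $|I|\ge a-4q$ such that the $\alpha_i$, $i\in I$, are linearly independent modulo $\fb$, and every root in $U=\fb+\spn\{\alpha_i\mid i\in I\}$ either lies in $\fb$ or equals $\pm\alpha_i$ with $i\in I$.
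\end{lem}

\begin{proof}
Let $\Psi=\Delta\cap(\fb+\spn\{\alpha_1,\dots,\alpha_a\})$. Its span is generated by the $\alpha_i$ and at most $q$ further roots. Let $I_0$ be the set of those $i$ for which the support of $\alpha_i$ is met by none of these further roots, so that $|I_0|\ge a-2q$. For $i\in I_0$, the component of any $\gamma\in\Psi$ on the support of $\alpha_i$ is a multiple of $\alpha_i$. If it is nonzero, then $\gamma$ has the same support as $\alpha_i$, and $\gamma=\pm\alpha_i$. Thus, if $\pi$ is the orthogonal projection onto $\spn\{\alpha_i\mid i\in I_0\}$, then each $\gamma\in\Psi$ either satisfies $\pi(\gamma)=0$ or equals $\pm\alpha_j$ with $j\in I_0$.

Choose a maximal $I_1\subset I_0$ whose roots are independent modulo $\pi(\fb)$. The space $E=\pi(\fb)+\spn\{\alpha_j\mid j\in I_0\setminus I_1\}$ has dimension at most $2q$. Choose a maximal $I\subset I_1$ whose roots are independent modulo $E$. Then $|I|\ge|I_0|-2q$, and these roots are independent modulo $\fb$.

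Now let $\gamma=w+\sum_{i\in I}c_i\alpha_i$ be a root, with $w\in\fb$. If $\pi(\gamma)\in E$, then all $c_i$ vanish and $\gamma\in\fb$. Otherwise $\gamma=\pm\alpha_j$ with $j\in I_1$, and independence modulo $\pi(\fb)$ forces $j\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
It suffices to show that $|I|\le c+1$. We may assume that $1\in I$. Let $T'\subset T_H$ be the identity component of the common kernel of the $\alpha_i$, $i\in I$. Its centralizer $G'$ has root system $\Delta\cap U$. It acts on the component $M'$ of $\Fix(T')$ through $p$, and the orbit $G'p$ has codimension $c$ in $M'$. By Lemma \ref{generic}, each $\{\pm\alpha_i\}$, $i\in I$, is an irreducible component of $\Delta\cap U$. So the rank one subgroups $S_i$ generated by the $\fg_{\alpha_i}$ are normal in $G'$ and commute with each other.

Let $\Sigma\subset M'$ be the component of $\Fix(T_H)$ through $p$. Since the $\alpha_i$ are bad, the nonzero weights of $T_H$ on $T_pM'$ are exactly the $\pm\alpha_i$, $i\in I$, each with multiplicity one. Hence for every $x\in\Sigma$
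$$T_xM'=T_x\Sigma\oplus\bigoplus_{i\in I}L_i,$$
where $L_i$ is the weight plane of $\alpha_i$, and the Killing fields in $\fg_{\alpha_i}$ take values in $L_i$. Since the $\alpha_i$ are independent on $\ft_H$, there are elements $\sigma_i\in T_H$ which act as $-1$ on $L_i$ and $\fg_{\alpha_i}$, and trivially on $L_j$ and $\fg_{\alpha_j}$ for $j\ne i$.

Fix $0\ne X\in\fg_{\alpha_1}$ and let $x$ be a maximum of $f=\frac12F(X)^2$ on $\Sigma$. Then $X(x)\ne0$. As $f$ is invariant under all $\sigma_i$, the point $x$ is critical for $f$ on $M'$. Let $i\in I$, $i\ne1$, and $v=Z(x)$ with $Z\in\fg_{\alpha_i}$. By \eqref{sym}, both $\sigma_1$ and $\sigma_i$ take $\nabla_vX$ to its negative. Thus $\nabla_vX\in L_1\cap L_i=0$. Since $[X,Z]=0$, the function $f$ is constant along the flow of $Z$, and so
$$0=\Hess f(v,v)=-\ml R_Xv,v\mr$$
by Proposition \ref{hess}. It follows that $v\in\R X(x)\cap L_i=0$. We have shown that $S_i$ fixes $x$ for all $i\ne1$.

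For $i\ne1$, let $W_i\subset T_xM'$ be the sum of the nontrivial irreducible representations of $S_i$. It is nonzero since $S_i$ does not fix $p$. Since $S_i$ is normal, $W_i$ lies in the slice and is invariant under $G'_x$. We claim that the $W_i$ are mutually orthogonal. Otherwise $T_xM'\otimes\C$ contains a tensor product of nontrivial representations of some $S_i$ and $S_j$. Then the product of the root vectors of $\alpha_i$ and $\alpha_j$ acts nontrivially, and there are $T_H$-weights $\lambda$, $\lambda+\alpha_i$, $\lambda+\alpha_j$ and $\lambda+\alpha_i+\alpha_j$. By the independence of the $\alpha_i$, the first three force $\lambda=0$. But $\alpha_i+\alpha_j$ is not a weight.

The lengths of the projections onto the $W_i$ are thus $|I|-1$ independent invariants of the slice representation at $x$. Hence $|I|-1\le c$.
\end{proof}

\section{The soul orbit}

From now on $G=G_d$ acts as in Theorem \ref{B}, and $m\ge1$ is chosen minimal. Let $\K=\R$, $\C$ or $\QH$ be the corresponding field and $u=\dim_\R\K$. Subspaces of $\K^d$, their dimensions, and linear maps between them are understood over $\K$. For $W\subset\K^d$ let $G(W)$ be the block which acts on $W$ and fixes $W^\perp$. We regard $\Hom(W,W^\perp)$ as a subspace of $\fg$ via $A\mapsto A-A^*$.

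\subsection{Isotropy groups}
The following description is well known, see e.g.\ \cite{W2}, and does not use curvature.

\begin{lem}\label{iso}
For each $x\in M$ there is a smallest subspace $V_x$ among all $U$ with $\dim U\le m$ and $G(U^\perp)\subset G_x$. Under $B_x=G(V_x^\perp)$ the tangent space splits as $T_x^0\oplus T_x^1$, where $T_x^0$ is trivial and $T_x^1$ is the sum of $m$ copies of the standard representation.
\end{lem}

\begin{proof}
Such subspaces $U$ exist since $G_x$ contains a principal isotropy group. If $U_1,U_2$ are two of them, then $W=U_1^\perp\cap U_2^\perp$ has dimension at least $d-2m\ge6$. The Lie algebra $\fg_x$ contains $\Hom(W,(U_1^\perp+U_2^\perp)\cap W^\perp)$, and this space generates the Lie algebra of $G((U_1\cap U_2)^\perp)$. This proves the first claim. Note that $V_{gx}=gV_x$, and so $G_x$ preserves $V_x$.

If $y$ is principal, then $\dim V_y=m$ by the minimality of $m$. The space $\Hom(V_y,V_y^\perp)$ injects into $T_yM$, and $B_y$ acts trivially on the quotient. Thus the second claim holds at $y$.

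For general $x$, choose a principal point $y$ in a small slice at $x$. Then $B_y\subset B_x$, and $T_xM\cong T_yM$ as representations of $B_y$. Hence each weight of $B_x$ restricts to $0$ or $\pm e_i$ on a block of size $d-m\ge7$. Since the Weyl group permutes the coordinates, the weights themselves are $0$ or $\pm e_i$. Therefore only trivial and standard representations occur, and the multiplicity is read off from $B_y$.
\end{proof}

Let $V=\K^m$ and $B=G(V^\perp)$. The normalizer $N(B)$ is the stabilizer of $V$, and $K=N(B)/B$ is the full orthogonal, unitary or symplectic group of $V$. The Stiefel manifold $P=G/B$ of isometric embeddings $V\to\K^d$ is $(\ell-1)$-connected, where
$$\ell=u(d-m+1)-1.$$

Define $\Mr=\{x\mid\dim V_x=m\}$. Its complement is $G\cdot\Fix(G_{d-m+1})$. By Lemma \ref{iso}, $\Fix(G_{d-m+1})$ has codimension $um(d-m+1)$. Hence the complement is the smooth image of a compact bundle over the Grassmannian of $(m-1)$-planes, whose total dimension is $n-u(d-m+1)$. So $\Mr$ is open, and by general position
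\begin{equation}\label{genpos}
\Mr\subset M\ \text{ is $\ell$-connected.}
\end{equation}

Let $Y=\{x\mid V_x=V\}=\Fix(B)\cap\Mr$ and $\fq=\Hom(V,V^\perp)$. For $x\in Y$ we have $T_xY=T_x^0$. Evaluation $\fq\to T^1_x$ is injective since $G_x\subset N(B)$, and hence is an isomorphism by counting dimensions. It follows that $\Mr=G\times_{N(B)}Y$.

\subsection{The amended potential}

\begin{prop}\label{soul}
There is a $G$-equivariant deformation retraction $\rho$ of $\Mr$ onto a single orbit $O$.
\end{prop}

\begin{proof}
Let $Q$ be a biinvariant inner product on $\fg$, and let $\mu\in\fq$ be an isometric embedding $V\to V^\perp$. Define $h\colon Y\to\R$ by
\begin{equation}\label{defh}
h(y)=\max_{Z\in\fq}\Big(Q(\mu,Z)-\tfrac12F(Z(y))^2\Big).
\end{equation}
This is the Legendre transform of the square of a Minkowski norm on $\fq$, evaluated at $\mu\neq0$. So $h$ is smooth and positive, and the maximizer is unique and nonzero. The group $B$ fixes $Y$ and acts transitively on the isometric embeddings $V\to V^\perp$. Thus $h$ does not depend on $\mu$. It is therefore invariant under $N(B)$, and extends to a smooth $G$-invariant function on $\Mr$.

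The function $h$ is proper. Indeed, let $y_j\in Y$ converge to $y\in\Fix(B)\setminus Y$. Then $V_y$ is a proper subspace of $V$. Let $Z\in\fq$ agree with $\mu$ on $V\cap V_y^\perp$ and vanish on $V_y$. This element lies in the Lie algebra of $B_y$, so $Z(y)=0$, whereas $Q(\mu,Z)>0$. Using $tZ$ in \eqref{defh} gives $\liminf h(y_j)\ge tQ(\mu,Z)$ for all $t$.

Now let $x\in Y$ be a critical point of $h$, let $X$ be the maximizer at $x$, and put $f=\frac12F(X)^2$. On $Y$ we have $h\ge Q(\mu,X)-f$, with equality at $x$. Hence $df$ vanishes on $T_xY$.

Write $V^\perp=W\oplus W'$ orthogonally, with $\mu(V)\subset W$ and $\dim W=2m$. Let $\iota\in B$ act as $-1$ on $W$ and as the identity on $W^\perp$. The group $G(W')$ fixes $x$ and $\mu$, and by uniqueness it fixes $X$. Thus $X\in\Hom(V,W)$ and $\iota_*X=-X$. It follows that $f$ is invariant under $\iota$ and $G(W')$. Their common fixed space in $T_xM$ is $T_xY$, and so $x$ is a critical point of $f$ on all of $M$.

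Let $v\in T_xY$ be nonzero and $g_X$-orthogonal to the orbit $N(B)x$. By \eqref{sym}, $\iota$ takes $\nabla_vX$ to its negative, so $\nabla_vX\in T^1_x$. Hence there is a $Z\in\fq$ with $Z(x)=-2\nabla_vX$. Since $[\fq,\fq]$ lies in the Lie algebra of $N(B)$, we have $\ml[Z,X],v\mr=0$. Also $v\notin\R X(x)$, since $X(x)\in T^1_x$. If $c$ is a curve in $Y$ with $c'(0)=v$, then
$$h(c(t))\ge Q(\mu,X+tZ)-\tfrac12F\big((X+tZ)(c(t))\big)^2,$$
with equality at $t=0$. By Proposition \ref{hess} the right hand side has positive second derivative at $t=0$. Thus $\Hess h(v,v)>0$.

We have shown that every critical orbit of $h$ on $\Mr$ is a nondegenerate local minimum. Since $h$ is proper and positive, every point flows to such an orbit under the negative gradient flow of the auxiliary metric, and the basins of attraction are open. As $\Mr$ is connected by \eqref{genpos}, there is exactly one critical orbit $O$, and the flow gives the retraction.
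\end{proof}

Choose $o\in O\cap Y$ and put $L=G_o/B\subset K$. Then $O=P/L$, and the point represented by $\phi\in P$ has $V_x=\phi(V)$. By \eqref{genpos} and Proposition \ref{soul}, both maps in
\begin{equation}\label{BL}
M\longleftarrow O=P/L\longrightarrow BL
\end{equation}
are $\ell$-connected. In particular $L$ is connected, and $H^i(M)\cong H^i(BL)$ for $i<\ell$. All cohomology groups below have integer coefficients.

\section{The homotopy type}

We now prove Theorem \ref{B}. Let $\iota=\diag(-1,-1,1,\dots,1)\in G$, and let $N$ be the component of $\Fix(\iota)$ through a point $x$ with $V_x\perp e_1,e_2$. By Lemma \ref{iso} it has codimension $k=2um$. Since $d-m>6m$, we have
$$n\ge um(d-m)>3mk,\qquad \ell>3k.$$
Proposition \ref{conn} gives a class $e\in H^k(M)$, vanishing on $M\setminus N$, such that
\begin{equation}\label{per}
\cup\, e\colon H^i(M)\to H^{i+k}(M)\ \text{ is an isomorphism for }k\le i\le n-2k .
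\end{equation}

\subsection{The group $L$}
We claim that $L$ acts freely on the unit sphere of $V$. This is clear if $m=1$. Let $m\ge2$, so that $n>6k$, and suppose that a subgroup $\Z_p\subset L$ of prime order fixes a unit vector $v_0\in V$.

Let $j\ge1$ be the number of nontrivial characters of $\Z_p$ in $V\otimes_\R\C$. Then $2j\le k$. The Chern class $c_j$ of this representation of $L$ restricts to a non-nilpotent element of $H^*(B\Z_p)$. A suitable power is a class $\beta\in H^i(BL)$, with $2k\le i<3k$, whose restriction to $B\Z_p$ is nonzero. By \eqref{BL} we may regard $\beta$ as a class on $M$. By \eqref{per} it is a multiple of $e$, and so it vanishes on $M\setminus N$.

Let $P_0\subset P$ consist of all $\phi$ with $\phi(v_0)=(e_1+e_3)/\sqrt2$ and $\phi(v_0^\perp)\perp e_1,e_2,e_3$. This set is invariant under $\Z_p$. For $\phi\in P_0$ the space $\phi(V)$ is not $\iota$-invariant, and hence $P_0/\Z_p\to O$ maps into $M\setminus N$. Thus $\beta$ pulls back to zero on $P_0/\Z_p$. On the other hand, $P_0$ is the Stiefel manifold of $(m-1)$-frames in $\K^{d-3}$. It is $(u(d-m-1)-2)$-connected, and $u(d-m-1)\ge3k$. So $H^i(B\Z_p)\to H^i(P_0/\Z_p)$ is injective, which is a contradiction.

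A compact connected group acting freely and linearly on a sphere has rank at most one and contains no $\Z_2\times\Z_2$. Hence $L$ is trivial, $\Sph^1$ or $\Sph^3$.

\subsection{The cohomology ring}
If $L$ is trivial, then $H^i(M)=0$ for $0<i\le2k$ by \eqref{BL}, and hence for $0<i\le n-k$ by \eqref{per}. By Poincar\'e duality $M$ is a homotopy sphere.

Otherwise $H^*(BL)=\Z[z]$, where $z$ has degree $\delta=2$ or $4$. Since $L$ acts freely on the sphere of $V$, the number $\delta$ divides $um$, and hence $k$. By \eqref{BL} the ring $H^*(M)$ agrees with $\Z[z]$ in degrees up to $2k$. Applying \eqref{per} with $i=k$ shows that $e=\pm z^{k/\delta}$, and then the two rings agree in degrees up to $n-k$. By Poincar\'e duality $H^{n-j}(M)\cong H^j(M)$ for $j\le k$. The case $j=k$ shows that $\delta$ divides $n$, and that $z^{n/\delta}=z^{(n-k)/\delta}z^{k/\delta}$ generates $H^n(M)$. Therefore
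$$H^*(M)=\Z[z]/(z^{n/\delta+1}).$$

It remains to find a map $M\to BL$ which is an isomorphism on $H^\delta$. Such a map can be deformed into the $n$-skeleton $\CP^{n/2}$ or $\HP^{n/4}$ of $BL$, and is then a homotopy equivalence by Whitehead's theorem. For $L=\Sph^1$ the map is given by the class $z$. So assume that $L=\Sph^3$.

\subsection{The classifying map}
We construct a principal $K$-bundle over $M$ and reduce its structure group to $L$. This bundle plays the role of the normal frame bundle of $M$ in the chain of manifolds used in \cite{W2}.

Let $\cP$ be the set of pairs $(x,\tau)$, where $\tau\colon\Hom(V,V_x^\perp)\to T_x^1$ is a $B_x$-equivariant linear isometry with respect to the auxiliary metric. The group $G$ acts on $\cP$ from the left, and $K$ acts from the right by $(\tau\kappa)(A)=\tau(A\kappa^{-1})$. By Lemma \ref{iso} and Schur's lemma, $K$ is simply transitive on each fiber. In particular, $\tau$ is determined by its restriction to $\Hom(V,U)$ for any nonzero $U\subset V_x^\perp$.

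Restriction to $\Hom(V,V^\perp)$ identifies the part $\cP_0$ of $\cP$ over $\Fix(B)$ with the compact bundle of equivariant frames of the normal bundle of $\Fix(B)$. We give $\cP$ the quotient topology of the surjection $G\times\cP_0\to\cP$. The corresponding equivalence relation is closed. Indeed, $(g,\tau)$ and $(g',\tau')$ are equivalent if and only if $g\tau$ and $g'\tau'$ have the same base point and agree on $\Hom(V,U)$ for some $U\subset gV^\perp\cap g'V^\perp$ of dimension $d-2m$, and this condition passes to limits. Hence $\cP$ is a compact Hausdorff space with a free $K$-action and quotient $M$. By Gleason's theorem \cite[Theorem II.5.8]{Br} it is a principal bundle.

Fix a small $\epsilon>0$. Given $(x,\tau)\in\cP$, choose an isometric embedding $A\colon V\to V_x^\perp$ and put $y=\exp_x(\epsilon\tau(A))$. We claim that no unit vector $w\in A(V)$ is orthogonal to $V_y$. Otherwise choose a unit vector $w'$ orthogonal to $V_x+A(V)+V_y$, and let $\sigma\in G$ be $-1$ on the span of $w,w'$ and the identity on its complement. Then $\sigma$ fixes $x$ and $y$, and so it fixes $\tau(A)$. This is impossible since $\sigma A\ne A$.

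Thus $y\in\Mr$, and $A$ followed by orthogonal projection is an isomorphism $V\to V_y$. Let $\phi\colon V\to V_y$ be the isometric part of its polar decomposition. Write $\rho(y)=g\,o$. By equivariance $V_y=V_{\rho(y)}=gV$, so $g^{-1}\phi\in K$, and its coset
$$\Phi(x,\tau)=L\,g^{-1}\phi\in L\backslash K$$
does not depend on $g$. It is unchanged if an element of $G$ is applied to $(x,\tau,A)$. Since $B_x$ fixes $(x,\tau)$ and is transitive on the possible $A$, it does not depend on $A$ either. On $\cP_0$ we can use one fixed $A$, and hence $\Phi$ is continuous. Finally, replacing $(\tau,A)$ by $(\tau\kappa,A\kappa)$ preserves $y$ and replaces $\phi$ by $\phi\kappa$. So $\Phi$ is $K$-equivariant.

It follows that $\cP_L=\Phi^{-1}(L)$ is a $G$-invariant principal $L$-bundle over $M$. Since $T_o^1\cong\fq$, the group $G_o/B=L$ acts freely, and hence transitively, on its fiber over $o$. Thus the restriction of $\cP_L$ to $O$ has total space $G/B=P$, which is $(\ell-1)$-connected. The classifying map $M\to BL$ of $\cP_L$ is therefore an isomorphism on $H^4$. This finishes the proof of Theorem \ref{B}, and hence that of Theorem \ref{A}.

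\begin{thebibliography}{XDHH}

\bibitem[BCS]{BCS} D. Bao, S. S. Chern and Z. Shen, \emph{An introduction to Riemann--Finsler geometry}, Graduate Texts in Math. 200, Springer, 2000.

\bibitem[Br]{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BF+]{BFIMZ} R. Bryant, P. Foulon, S. Ivanov, V. Matveev and W. Ziller, \emph{Geodesic behavior for Finsler metrics of constant positive flag curvature on $S^2$}, arXiv:1710.03736.

\bibitem[DX]{DX} S. Deng and M. Xu, \emph{Recent progress on homogeneous Finsler spaces with positive curvature}, arXiv:1612.08372.

\bibitem[KOT]{KOT} K. Kondo, S. Ohta and M. Tanaka, \emph{Topology of complete Finsler manifolds with radial flag curvature bounded below}, arXiv:1210.1774.

\bibitem[Ra]{Ra} H.-B. Rademacher, \emph{A sphere theorem for non-reversible Finsler metrics}, Math. Ann. 328 (2004), 373--387.

\bibitem[Sh]{Sh} Z. Shen, \emph{Lectures on Finsler geometry}, World Scientific, 2001.

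\bibitem[Sm]{Sm} S. Smale, \emph{Topology and mechanics I}, Invent. Math. 10 (1970), 305--331.

\bibitem[W1]{W1} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\bibitem[W2]{W2} B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. 163 (2006), 607--668.

\bibitem[WZ]{WZ} B. Wilking and W. Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. 738 (2018), 313--328.

\bibitem[XD]{XD} M. Xu and S. Deng, \emph{Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature}, arXiv:1504.03018.

\bibitem[XDHH]{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, \emph{Even dimensional homogeneous Finsler spaces with positive flag curvature}, arXiv:1407.3582.

\bibitem[XZ]{XZ} M. Xu and W. Ziller, \emph{Reversible homogeneous Finsler metrics with positive flag curvature}, arXiv:1606.02474.

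\end{thebibliography}

\end{document}
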